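\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\i}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{A Nitsche-type Method for Maxwell's Equations\\ on Non-matching and Polyhedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

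\begin{abstract}
We analyze a Nitsche-type discretization of the time-harmonic Maxwell equations in a three-dimensional cavity, on meshes that need not support a conforming edge element space.
On such meshes, the usual interior penalty method may have spurious eigenvalues.
We give the penalty weight a positive imaginary part, as for an absorbing interface, and use neither a divergence term nor a multiplier.
A discrete G\aa rding inequality then holds in a sector containing the real axis, for bounded measurable coefficients and for polyhedral elements with faces of any number and size.
It follows that the method converges, at optimal order for smooth fields, and that the discrete eigenvalues in the sector approximate the nonzero exact ones with the correct multiplicities.
We prove the same for the classical upwind discontinuous Galerkin method on quasi-uniform polyhedral meshes that admit a regular tetrahedral refinement.
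An example shows that the restriction to a sector cannot be dropped for the latter method.
\end{abstract}

\section{Introduction}

In the numerical solution of Maxwell's equations, the infinite-dimensional kernel of the curl operator is a persistent source of trouble.
A discrete field that is nearly, but not exactly, a gradient may have any positive number as its Rayleigh quotient.
Such fields give rise to \emph{spurious eigenvalues}, and the time-harmonic problem becomes unstable at frequencies where the exact problem is well posed.
Edge elements avoid this failure, since they contain enough exact gradients to be discretely compact~\cite{Bo10}.
On matching tetrahedral meshes, discontinuous Galerkin spaces contain the edge elements.
This inclusion underlies the analysis of interior penalty methods by Houston et al.~\cite{HPSS05} and Buffa \& Perugia~\cite{BP06}, and the more recent analysis of the upwind method~\cite{HW02} by Ern \& Guermond~\cite{EG23,EG25}.

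The inclusion is lost on non-matching and on general polyhedral meshes, which are a main reason for using these methods.
Buffa, Houston \& Perugia~\cite{BHP07} observed spurious eigenvalues on meshes with general hanging nodes.
Buffa, Perugia \& Warburton~\cite{BPW09} removed them in two dimensions by inserting a projection in the penalty.
In three dimensions, there are error estimates for coercive curl--curl problems on non-matching meshes~\cite{BBM01,CHO16}, and a spectrally correct mortar method for tensor-product splines~\cite{BCFSV20}.
One may also change the formulation, by enforcing the divergence constraint with a multiplier~\cite{BC12,BGL16} or by building a discrete de Rham complex on the polyhedra~\cite{DD23}.
To our knowledge, it has remained open whether an interior penalty or upwind method can be stable and spectrally correct in three dimensions without a conforming subspace and without such devices.

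Our starting point is the treatment of acoustic impedance interfaces by Yedeg et al.~\cite{YWHLB16}.
They note that Nitsche's method stays consistent when the transmission residual is penalized with any \emph{complex} weight.
They choose the weight $(h/\gamma+\zeta/(\i\kappa))^{-1}$, where $\zeta$ is the impedance and $\kappa$ the wave number, and they obtain a G\aa rding inequality by combining the real and imaginary parts of the form.
They also point out that a stiffness-dominated interface carries surface waves.
From this viewpoint, a real penalty turns each face of the mesh into a lossless elastic sheet, and the spurious modes are waves on these sheets.
A resistive part in the weight should damp them and leave the physical modes almost unaffected.

In this article, we prove that this is so, and thereby answer the question above for both kinds of methods.
All discrete eigenvalues in a fixed sector around the real axis are physical, none is missing, and the source problem is uniformly stable away from the exact resonances.
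Complex penalties are not new in themselves.
Our form is close to the one that Feng \& Wu~\cite{FW14} analyzed for constant coefficients and an absorbing boundary condition, and Cohen \& Durufl\'e~\cite{CD07} observed numerically that dissipative jump terms suppress spurious modes on hexahedra.
The use of a residual-controlling stabilization to carry stability from the exact problem to the discrete one appears in the work of Burman~\cite{Bu13}.
The new ingredient is a G\aa rding inequality whose proof never tests with a discrete gradient.
We stress that the spurious eigenvalues are moved out of the sector and not eliminated.
For the upwind method, \S~\ref{s:cubes} shows that elimination is false in general.

\section{Problem statement}

\subsection{Model problem}

Let $\Omega\subset\mathbb R^3$ be a bounded, connected Lipschitz polyhedron of arbitrary topology.
The coefficients $\epsilon$ and $\mu$ are measurable, real symmetric matrices that are bounded and uniformly positive definite, and $\nu=\mu^{-1}$.
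With $z=\kappa^2$ and $f\in L^2(\Omega)^3$, the electric field in a perfectly conducting cavity satisfies
\begin{equation}\label{e:pde}
\curl\nu\curl u-z\epsilon u=f\quad\text{in }\Omega,\qquad n\times u=0\quad\text{on }\partial\Omega .
\end{equation}

Functions are complex valued and all forms are \emph{bilinear}.
We write $(u,v)=\int_\Omega u\cdot v$ and $m(u,v)=(\epsilon u,v)$.
The norms of $L^2(\Omega)$, of $H(\curl)$, and of the dual of $H^1(\Omega)$ are denoted by $\|\cdot\|$, $\|\cdot\|_{\curl}$, and $\|\cdot\|_*$.
The space $X=H_0(\curl)$ is the closure of $C_c^\infty(\Omega)^3$ in $H(\curl)$.
The operator
\[
Au=\epsilon^{-1}\curl\nu\curl u,\qquad D(A)=\{u\in X:\ \nu\curl u\in H(\curl)\},
\]
is self-adjoint for the inner product $m(u,\bar v)$ and commutes with complex conjugation.
By Weber's compactness theorem~\cite{We80}, the curl has closed range on $X$ and on $H(\curl)$, and the nonzero spectrum of $A$ consists of isolated positive eigenvalues of finite multiplicity.

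\subsection{Preliminaries}

We use the following regular decomposition~\cite{CM10,HP20}.
Each $v\in H(\curl)$ can be written
\begin{equation}\label{e:regdec}
v=y+\nabla\varphi,\qquad \|y\|_{H^1}+\|\varphi\|_{H^1}\le C\|v\|_{\curl},\qquad \|y\|\le C\|v\|,
\end{equation}
and if $v\in X$, one may take $y\in H^1_0(\Omega)^3$.

\begin{lemma}\label{l:potential}
For each $v\in X$ there is a $y\in H^1_0(\Omega)^3$ such that
\[
\curl y=\curl v,\qquad \|y\|_{H^1}\le C\|\curl v\|,\qquad \|y\|\le C\|\curl v\|_* .
\]
\end{lemma}
\begin{proof}
We may assume that $v$ is $L^2$-orthogonal to the curl-free fields in $X$.
By the closed range theorem and decomposition~\eqref{e:regdec}, $v=\curl\psi$ for some $\psi$ with $\|\psi\|_{H^1}\le C\|v\|$.
Thus $\|v\|^2=(\curl v,\bar\psi)\le C\|\curl v\|_*\|v\|$.
Now apply decomposition~\eqref{e:regdec} to $v$.
\end{proof}

\subsection{Meshes and jumps}

A mesh $\cT_h$ is a partition of $\Omega$ into polyhedra $K$ of diameter $h_K$, and $h=\max_K h_K$.
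A \emph{face} is a planar piece of $\partial K\cap\partial K'$ or of $\partial K\cap\partial\Omega$.
The set of faces is $\cF$, the set of interior faces is $\cF^\circ$, and $h_F$ is the largest diameter of an element adjacent to $F$.

\begin{assumption}\label{a:mesh}
There is a fixed $\varrho>0$ such that each $K$ is star-shaped with respect to a ball of radius $\varrho h_K$, and $\varrho h_K\le h_{K'}+\dist(K,K')$ for all elements $K$ and $K'$.
\end{assumption}

Grading is allowed, and nothing is assumed about the number, size, or shape of the faces.
Throughout, $C$ denotes constants that depend on the mesh only through the constants in our assumptions.

Let $\cP_k$ be the discontinuous vector fields of degree at most $k$ on each element, with $\cP_{-1}=\{0\}$, and let $\Pi_k$ be the $L^2$ projection on $\cP_k$.
A subscript $h$ on a derivative means that it is taken elementwise, and $\|w\|_{\curl,h}^2=\|w\|^2+\|\curl_hw\|^2$.
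On star-shaped elements, the Poincar\'e, inverse, and polynomial approximation inequalities hold with uniform constants~\cite[Ch.~4]{BS08}.
The divergence theorem, applied to $|v|^2(x-x_K)$ with $x_K$ the center of the ball, gives
\begin{equation}\label{e:trace}
h_K\|v\|_{\partial K}^2\le C\bigl(\|v\|_K^2+h_K^2\|\nabla v\|_K^2\bigr).
\end{equation}
For $k\ge1$, $q\in\cP_k$, and $\psi\in H^1(K)^3$, we insert $\Pi_{k-1}\psi$ and obtain
\begin{equation}\label{e:trace2}
h_K^{1/2}\|q-\psi\|_{\partial K}\le C\bigl(\|q-\psi\|_K+h_K\|\nabla(\psi-\Pi_{k-1}\psi)\|_K\bigr).
\end{equation}
The case $\psi=0$ is the discrete trace inequality.

On an interior face with outward normals $n_1$ and $n_2$, we set
\[
\jump w=n_1\times w_1+n_2\times w_2,\qquad \jump w_n=n_1\cdot w_1+n_2\cdot w_2,\qquad \{w\}=\tfrac12(w_1+w_2).
\]
On a boundary face, $\jump w=n\times w$, $\jump w_n=n\cdot w$, and $\{w\}=w$.
Integrals over $\cF$ and $\cF^\circ$ are denoted by $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle^\circ$.
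For elementwise $H^1$ fields, integration by parts shows that the two expressions
\begin{equation}\label{e:c}
c(w,\psi):=(\curl_hw,\psi)-\langle\jump w,\{\psi\}\rangle=(w,\curl_h\psi)-\langle\{w\},\jump\psi\rangle^\circ
\end{equation}
agree.
For $\psi\in H(\curl)$, we define
\[
G(\psi,w)=(\curl_hw,\psi)-(w,\curl\psi).
\]
This quantity vanishes for $w\in X$, and it equals $\langle\jump w,\{\psi\}\rangle$ when $w$ and $\psi$ are elementwise $H^1$.
The distance from $X$ will be measured by
\[
j(v,w)=\langle h_F^{-1}\jump v,\jump w\rangle+\langle h_F\jump{\curl_hv}_n,\jump{\curl_hw}_n\rangle,\qquad |w|_j^2=j(w,\bar w).
\]

\begin{lemma}\label{l:green}
Let $w\in\cP_k$. Then
\begin{equation}\label{e:green}
|G(\psi,w)|\le C\|\psi\|_{\curl}|w|_j\qquad\forall\psi\in H(\curl),
\end{equation}
and there is a $w_c\in X$ with $\|w-w_c\|_{\curl,h}\le C|w|_j$.
\end{lemma}
\begin{proof}
Write $\psi=y+\nabla\varphi$ as in~\eqref{e:regdec}.
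By inequality~\eqref{e:trace}, $|G(y,w)|=|\langle\jump w,y\rangle|\le C|w|_j\|y\|_{H^1}$.
For the gradient part, extension and density allow us to assume that $\varphi\in C_c^\infty(\mathbb R^3)$.

The function $x\mapsto\min_K(h_K+\dist(x,K))$ is 1-Lipschitz, and by Assumption~\ref{a:mesh} it lies between $\varrho h_K$ and $h_K$ on $K$.
Mollifying it slightly, we obtain a smooth $r>0$ with $|\nabla r|\le1$ and $\varrho h_K/2\le r\le2h_K$ on $\overline K$.
Let $\varphi_h(x)$ be the mean of $\varphi$ over the ball $B(x,r(x))$.
Then $\varphi_h$ is smooth, and $|\nabla\varphi_h(x)|$ is at most twice the mean of $|\nabla\varphi|$ over the same ball.
For $x\in\overline K$ and $x'\in K$, both this ball and $K$ lie in $B(x',3h_K)$ and have volumes comparable to it.
Let $\varphi_K$ be the mean of $\varphi$ over $K$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator.
The $L^1$ Poincar\'e inequality on $B(x',3h_K)$ yields
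\[
|\nabla\varphi_h(x)|+h_K^{-1}|\varphi_h(x)-\varphi_K|\le C\inf_K\mathcal M(\nabla\varphi),\qquad x\in\overline K .
\]
Since $|\partial K|\le Ch_K^2$, inequality~\eqref{e:trace} for $\varphi-\varphi_K$ and the $L^2$ bound for $\mathcal M$ give
\[
\sum_K\Bigl(h_K\|\nabla\varphi_h\|_{\partial K}^2+h_K^{-1}\|\varphi-\varphi_h\|_{\partial K}^2\Bigr)\le C\|\nabla\varphi\|_{L^2(\mathbb R^3)}^2 .
\]
The divergence theorem on each element, applied to the part $\varphi-\varphi_h$, shows that
\[
G(\nabla\varphi,w)=\langle\jump w,\nabla\varphi_h\rangle+\langle\jump{\curl_hw}_n,\varphi-\varphi_h\rangle ,
\]
and inequality~\eqref{e:green} follows.

Let $w_c$ be the orthogonal projection of $w$ on $X$ in the norm $\|\cdot\|_{\curl,h}$, and let $d=w-w_c$.
By orthogonality, $\psi=\curl_h\bar d$ belongs to $H(\curl)$ and $\curl\psi=-\bar d$.
Hence
\[
\|d\|_{\curl,h}^2=G(\psi,d)=G(\psi,w)\le C\|d\|_{\curl,h}|w|_j .\qedhere
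\]
\end{proof}

\section{Discrete variational problem}\label{s:method}

Let $k\ge1$.
Our main choice of finite element space is $V_h=\cP_k$, but the analysis needs only the following.

\begin{assumption}\label{a:space}
The space $V_h\subset\cP_k$ is closed under conjugation, and there is a linear map $I_h:H^1_0(\Omega)^3\to V_h$ such that $e=I_hy-y$ is orthogonal to $\cP_{k-2}$ and
\[
\sum_K\bigl(h_K^{-2}\|e\|_K^2+\|\nabla e\|_K^2\bigr)\le Ch^{2l-2}\|y\|_{H^l}^2,\qquad l=1,2 .
\]
\end{assumption}

When $V_h=\cP_k$, we take $I_h=\Pi_k$.

To motivate the method, we regard each face as an embedded interface.
A smooth solution of problem~\eqref{e:pde} satisfies $\jump u=0$ and $\jump{\curl u}_n=0$ on all faces, and $\jump{\nu\curl u}=0$ on interior faces.
Products of these residuals may therefore be added to the symmetric Nitsche form with any complex weight.
With the discrete flux $H_hw=\Pi_{k-1}(\nu\curl_hw)$, we define
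\begin{align*}
a_h(v,w)&=(\nu\curl_hv,\curl_hw)-\langle\jump w,\{H_hv\}\rangle-\langle\jump v,\{H_hw\}\rangle,\\
s(v,w)&=j(v,w)+\langle h_F\jump{H_hv},\jump{H_hw}\rangle^\circ .
\end{align*}
Both forms are real and symmetric.
The faces have no physical impedance, and for $\zeta=0$ the weight of Yedeg et al.~\cite{YWHLB16} is the usual real penalty $\gamma/h_F$.
We instead insert an artificial resistance $\zeta=\tau\kappa h_F$, $\tau>0$, in the weight only, which gives
\[
\Bigl(\frac{h_F}\gamma+\frac\zeta{\i\kappa}\Bigr)^{-1}=\frac\lambda{h_F},\qquad \lambda=\Bigl(\frac1\gamma-\i\tau\Bigr)^{-1}.
\]
From now on, $\lambda$ is any fixed number with $\Im\lambda>0$; it does not have to be large.
The method is: find $u_h\in V_h$ such that
\begin{equation}\label{e:method}
b_h^z(u_h,w):=a_h(u_h,w)+\lambda s(u_h,w)-z\,m(u_h,w)=(f,w)\qquad\forall w\in V_h .
\end{equation}
The \emph{discrete eigenvalues} are the zeros of $z\mapsto\det b_h^z$, counted with multiplicity.

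We will work with the quantities
\begin{gather*}
|w|_s^2=s(w,\bar w),\qquad |w|_h^2=\|\curl_hw\|^2+|w|_s^2,\qquad \tn w^2=\|w\|^2+|w|_h^2,\\
\cR_z(w)=\sup_{0\ne v\in V_h}\frac{|b_h^z(w,v)|}{\tn v},\qquad N(w)=\|\epsilon w\|_*+h\|w\| .
\end{gather*}

\begin{lemma}[Continuity]\label{l:cont}
For $v,w\in V_h$,
\[
|\langle\jump v,\{H_hw\}\rangle|\le C|v|_j\|\curl_hw\|,\qquad |b_h^0(v,w)|\le C|v|_h|w|_h .
\]
\end{lemma}
\begin{proof}
Use the Cauchy--Schwarz and discrete trace inequalities, and the bound $\|H_hw\|\le C\|\curl_hw\|$.
\end{proof}

The next lemma says that $s$ controls the error made when a field in $H_0^1$ is used as test function.

\begin{lemma}\label{l:test}
For $w\in V_h$ and $y\in H^1_0(\Omega)^3$, we have $\tn{I_hy}\le C\|y\|_{H^1}$ and
\[
|b_h^0(w,I_hy)-(H_hw,\curl y)|\le C|w|_s\|y\|_{H^1}.
\]
\end{lemma}
\begin{proof}
Let $e=I_hy-y$.
Assumption~\ref{a:space} and inequality~\eqref{e:trace} give $\sum_Kh_K^{-1}\|e\|_{\partial K}^2\le C\|y\|_{H^1}^2$.
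Since $\jump{I_hy}=\jump e$, this bound and the discrete trace inequality prove the first claim.
Next,
\[
a_h(w,I_hy)=c(y,H_hw)+c(e,H_hw)-\langle\jump w,\{H_hI_hy\}\rangle .
\]
The first term on the right is $(H_hw,\curl y)$.
By the second expression in~\eqref{e:c} and the orthogonality of $e$ to $\curl_hH_hw\in\cP_{k-2}$, the second term equals $-\langle\{e\},\jump{H_hw}\rangle^\circ$.
This term, the third term, and $\lambda s(w,I_hy)$ are all bounded by $C|w|_s\|y\|_{H^1}$.
\end{proof}

\begin{theorem}[Discrete G\aa rding inequality]\label{t:garding}
There are constants $\theta\in(0,1)$ and $C$, independent of $h$ and $z$, such that for each $z$ in the sector
\[
\cS=\{z\in\mathbb C\setminus\{0\}:\ \Im z\le\theta|z|\}
\]
and each $w\in V_h$, with $\cR=\cR_z(w)$,
\begin{equation}\label{e:garding}
|z|\,\|w\|^2+|w|_h^2\le C\Bigl[\cR\tn w+\bigl(\cR+|z|\,\|w\|\bigr)\bigl(\cR+|z|N(w)\bigr)\Bigr].
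\end{equation}
Consequently,
\begin{itemize}
\item[(i)] for each compact $D\subset\cS$, we have $\tn w\le C_D(\cR_z(w)+N(w))$ for all $z\in D$;
\item[(ii)] there is a $z_*>0$ such that $\cS$ contains no discrete eigenvalue with $|z|<z_*$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $a_h(w,\bar w)$ is real, the imaginary part of $b_h^z(w,\bar w)$ gives
\begin{equation}\label{e:imag}
(\Im\lambda)\,|w|_s^2\le(\Im z)\,m(w,\bar w)+\cR\tn w .
\end{equation}

We next bound $B=\curl_hw$.
By Lemmas~\ref{l:green} and~\ref{l:potential}, applied to $\bar w$, there is a $y\in H_0^1(\Omega)^3$ with
\[
\|\bar B-\curl y\|\le C|w|_s,\qquad \|y\|_{H^1}\le C(\|B\|+|w|_s).
\]
Assumption~\ref{a:space} yields
\begin{equation}\label{e:weak}
|m(w,I_hy)|\le|(\epsilon w,y)|+Ch\|w\|\,\|y\|_{H^1}\le CN(w)\|y\|_{H^1}.
\end{equation}
Writing $b_h^0=b_h^z+zm$ in Lemma~\ref{l:test}, we thus find that
\[
|(H_hw,\curl y)|\le C\bigl(|w|_s+\cR+|z|N(w)\bigr)\bigl(\|B\|+|w|_s\bigr).
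\]
Since $\bar B\in\cP_{k-1}$, we also have
\[
C^{-1}\|B\|^2\le(\nu B,\bar B)=(H_hw,\bar B)\le|(H_hw,\curl y)|+C\|B\|\,|w|_s .
\]
Young's inequality now gives
\begin{equation}\label{e:curlbound}
\|B\|\le C\bigl(|w|_s+\cR+|z|N(w)\bigr).
\end{equation}

It remains to bound $w$ itself, including its gradient part.
The identity $z\,m(w,\bar w)=b_h^0(w,\bar w)-b_h^z(w,\bar w)$ and Lemma~\ref{l:cont} imply that $|z|\,m(w,\bar w)\le C|w|_h^2+\cR\tn w$.
Together with inequality~\eqref{e:curlbound}, this shows that
\[
|z|\,m(w,\bar w)+|w|_h^2\le C_1\Bigl[|w|_s^2+\cR\tn w+\bigl(\cR+|z|N(w)\bigr)^2\Bigr],
\]
with $C_1$ independent of $z$.
Choose $\theta=\min\{1/2,\Im\lambda/(2C_1)\}$.
For $z\in\cS$, inequality~\eqref{e:imag} bounds $C_1|w|_s^2$ by $\frac12|z|\,m(w,\bar w)+C\cR\tn w$.
Since $N(w)\le C\|w\|$, we obtain inequality~\eqref{e:garding}.

For $z\in D$, it gives $\tn w^2\le C_D(\cR+N(w))(\tn w+\cR)$, which implies~(i).
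For an eigenfunction, $\cR=0$, and it gives $|z|\,\|w\|^2\le C|z|^2\|w\|^2$, which implies~(ii).
\end{proof}

\begin{remark}\label{r:const}
If $V_h=\cP_k$ and $\epsilon$ is constant on each element, then $m(w,I_hy)=(\epsilon w,y)$ in~\eqref{e:weak}.
The theorem then holds with $N(w)=\|\epsilon w\|_*$.
\end{remark}

\subsection{A priori error estimate}

The exact flux need not have traces on the faces, so we do not insert the exact solution in $b_h^z$.
For $u\in D(A)$ and $H=\nu\curl u$, we instead define the approximation error
\[
\cE_h(u)=\inf_{v\in V_h}\bigl(\|u-v\|_{\curl,h}+|v|_j\bigr)
+\inf_\psi\bigl(\|H-\psi\|_{\curl}+\|h_K\nabla_h(\psi-\Pi_{k-1}\psi)\|\bigr),
\]
where $\psi$ ranges over the elementwise $H^1$ fields in $H(\curl)$.

For each $u\in D(A)$, we have $\cE_h(u)\to0$ as $h\to0$.
To see this, take $v=I_h\tilde u$, where $\tilde u\in C_c^\infty(\Omega)^3$ is close to $u$ in $X$, and take $\psi\in C^\infty(\overline\Omega)^3$ close to $H$ in $H(\curl)$.
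Assumption~\ref{a:space} and inequalities~\eqref{e:trace}--\eqref{e:trace2} give $\|\tilde u-v\|_{\curl,h}+|v|_j\le Ch\|\tilde u\|_{H^2}$, and the last term in $\cE_h(u)$ is at most $Ch\|\psi\|_{H^1}$.
If $V_h=\cP_k$ and the fields are elementwise smooth, the choice $v=\Pi_ku$, $\psi=H$ gives
\begin{equation}\label{e:rate}
\cE_h(u)^2\le Ch^{2k}\sum_K\bigl(\|u\|_{H^{k+1}(K)}^2+\|H\|_{H^k(K)}^2\bigr).
\end{equation}

\begin{lemma}[Consistency]\label{l:cons}
Let $u\in D(A)$ and $\cE>\cE_h(u)$.
There is a $v\in V_h$ with $\|u-v\|_{\curl,h}+|v|_s\le C\cE$ and
\begin{equation}\label{e:cons1}
|b_h^0(v,w)-m(Au,w)|\le C\cE\tn w\qquad\forall w\in V_h .
\end{equation}
If $u$ and $u'$ are eigenfunctions with the same eigenvalue $z_0$, and $\cE$ exceeds both $\cE_h(u)$ and $\cE_h(u')$, then the corresponding fields satisfy
\begin{equation}\label{e:cons2}
|b_h^{z_0}(v,v')|\le C(1+|z_0|)\cE^2 .
\end{equation}
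\end{lemma}
\begin{proof}
Choose $v$ and $\psi$ for which the sum in the definition of $\cE_h(u)$ is less than $\cE$.
We have
\[
H_hv-\psi=\Pi_{k-1}(\nu\curl_hv-H)+\Pi_{k-1}(H-\psi)+(\Pi_{k-1}\psi-\psi),
\]
so $\|H_hv-\psi\|\le C\cE$ by the Poincar\'e inequality.
Inequality~\eqref{e:trace2} then yields $\sum_Kh_K\|H_hv-\psi\|_{\partial K}^2\le C\cE^2$.
Since $\jump\psi=0$ on interior faces, $|v|_s\le C\cE$.
Moreover, by Lemma~\ref{l:green},
\begin{equation}\label{e:flux}
|\langle\jump w,\{H_hv\}\rangle-G(H,w)|\le|\langle\jump w,\{H_hv-\psi\}\rangle|+|G(\psi-H,w)|\le C\cE|w|_j .
\end{equation}
As $G(H,w)=(H,\curl_hw)-m(Au,w)$, it follows that
\[
a_h(v,w)-m(Au,w)=(\nu\curl_h(v-u),\curl_hw)-\langle\jump v,\{H_hw\}\rangle+O(\cE|w|_j).
\]
Lemma~\ref{l:cont} and the bound on $|v|_s$ now give inequality~\eqref{e:cons1}.

For the second claim, let $e=v-u$, $e'=v'-u'$, and $H'=\nu\curl u'$.
We apply inequality~\eqref{e:flux} to both face terms of $a_h(v,v')$ and use that $(\nu\curl u,\curl u')=z_0m(u,u')$.
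The result is
\begin{align*}
b_h^0(v,v')&=(\nu\curl_hv,\curl_hv')-G(H,v')-G(H',v)+O(\cE^2)\\
&=(\nu\curl_he,\curl_he')+z_0\bigl[m(u,v')+m(v,u')-m(u,u')\bigr]+O(\cE^2).
\end{align*}
The bracket equals $m(v,v')-m(e,e')$, which proves inequality~\eqref{e:cons2}.
\end{proof}

The following lemma is a sequential form of the duality argument of Schatz~\cite{Sc74}; compare the notion of regular convergence~\cite{Va76}.

\begin{lemma}\label{l:compact}
Let $h_n\to0$, let $z_n\in\cS$ converge to $z\in\cS$, and let $w_n\in V_{h_n}$ satisfy $\tn{w_n}=1$ and $\cR_{z_n}(w_n)\to0$.
Then a subsequence converges weakly in $L^2$ to a field $w\ne0$ in $D(A)$ with $Aw=zw$.
\end{lemma}
\begin{proof}
Pass to a subsequence with weak limit $w$.
Given $u\in D(A)$, choose $v_n$ by Lemma~\ref{l:cons} with $\cE\to0$.
Then $\tn{v_n}$ is bounded, so $b_{h_n}^{z_n}(w_n,v_n)\to0$.
By symmetry and inequality~\eqref{e:cons1}, the same quantity tends to $m((A-z)u,w)$.
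Since $u$ is arbitrary and $A$ is real and self-adjoint, $w\in D(A)$ and $Aw=zw$.
If $w$ were zero, Rellich's theorem would give $N(w_n)\to0$, in contradiction to Theorem~\ref{t:garding}(i).
\end{proof}

\begin{theorem}\label{t:source}
Assume that $z\in\cS$ is not an eigenvalue of $A$.
There are constants $h_0>0$ and $C$ such that, for $h\le h_0$ and each $f\in L^2(\Omega)^3$, problem~\eqref{e:method} has a unique solution, and
\[
\|u-u_h\|_{\curl,h}+|u_h|_s\le C\cE_h(u),
\]
where $u$ solves problem~\eqref{e:pde}.
If $z$ is real, $V_h=\cP_k$, and $\epsilon$ and $\mu$ are constant on each element, then no restriction on $h$ is needed.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:compact}, there are $h_0$ and $C$ such that
\begin{equation}\label{e:infsup}
\tn w\le C\cR_z(w)\qquad\forall w\in V_h,\ h\le h_0 ,
\end{equation}
since $z$ would otherwise be an eigenvalue.
The square system~\eqref{e:method} is thus uniquely solvable.
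Take $v$ from Lemma~\ref{l:cons}.
Since $f=\epsilon(A-z)u$, inequality~\eqref{e:cons1} gives $\cR_z(v-u_h)\le C\cE$.
The estimate follows from inequality~\eqref{e:infsup} and the triangle inequality, on letting $\cE$ decrease to $\cE_h(u)$.

For the last claim, suppose that $\tn{w_n}=1$ and $\cR_z(w_n)\to0$ on some sequence of admissible meshes, whose sizes need not tend to zero.
Inequality~\eqref{e:imag} gives $|w_n|_s\to0$.
By Lemma~\ref{l:green}, there is a $w\in X$ such that $w_n\rightharpoonup w$ and $\curl_hw_n\rightharpoonup\curl w$ along a subsequence.
Here $H_hw_n=\nu\curl_hw_n$ and $m(w_n,I_hy)=m(w_n,y)$, so Lemma~\ref{l:test} yields
\[
(\nu\curl w,\curl y)=z\,m(w,y)\qquad\forall y\in H_0^1(\Omega)^3 .
\]
These $y$ are dense in $X$, and hence $w=0$.
Then $\|\epsilon w_n\|_*\to0$, which contradicts Remark~\ref{r:const}.
Inequality~\eqref{e:infsup} therefore holds on all these meshes.
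\end{proof}

\subsection{Approximation of the spectrum}

\begin{theorem}\label{t:spectrum}
Assume that $R>0$ is not an eigenvalue of $A$.
Let $z_1,\dots,z_L$ be the eigenvalues with $0<|z_l|<R$, repeated according to multiplicity, with real $m$-orthonormal eigenfunctions $u_l$, and let $\cE_h=\max_l\cE_h(u_l)$.
For $h$ small enough, there are exactly $L$ discrete eigenvalues in $\cS\cap\{|z|\le R\}$.
They can be numbered so that
\[
|z_{l,h}-z_l|\le C\cE_h^2 ,
\]
and each eigenfunction $w$ of $z_{l,h}$ lies within $C\cE_h\|w\|$ of the eigenspace of $z_l$ in the norm $\|\cdot\|_{\curl,h}$.
\end{theorem}
\begin{proof}
Center disjoint closed discs at the distinct $z_l$, all contained in $\cS\cap\{|z|<R\}$.
By Theorem~\ref{t:garding}(ii) and Lemma~\ref{l:compact}, the rest of $\cS\cap\{|z|\le R\}$ contains no discrete eigenvalue for small $h$.

Fix one disc $\Delta$ with center $z_0$, and renumber so that $u_1,\dots,u_p$ span its eigenspace.
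Choose $v_1,\dots,v_p$ by Lemma~\ref{l:cons}, with $\cE_h<\cE\le2\cE_h+h$.
The Gram matrix $\Gamma=(m(v_i,v_l))$ equals $I+O(\cE)$.
Hence
\[
V_h=\operatorname{span}\{v_1,\dots,v_p\}\oplus Y_h,\qquad Y_h=\{y\in V_h:\ m(y,v_i)=0,\ i=1,\dots,p\},
\]
and the associated projections are uniformly bounded in $\tn\cdot$.
For $y\in Y_h$ and $z\in\Delta$, symmetry and inequality~\eqref{e:cons1} give
\begin{equation}\label{e:offdiag}
b_h^z(y,v_i)=b_h^z(v_i,y)=b_h^{z_0}(v_i,y)=O(\cE\tn y).
\end{equation}

We claim that $b_h^z$ satisfies an inf-sup condition on $Y_h\times Y_h$, uniformly for $z\in\Delta$ and small $h$.
If not, there are normalized $y_n\in Y_{h_n}$, with $h_n\to0$, whose residuals on $Y_{h_n}$ tend to zero at a convergent sequence of points in $\Delta$.
By~\eqref{e:offdiag}, their residuals on all of $V_{h_n}$ also tend to zero.
Lemma~\ref{l:compact} then provides a nonzero weak limit that is an eigenfunction, necessarily for $z_0$.
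But this limit is $m$-orthogonal to $u_1,\dots,u_p$, which is impossible.

We may therefore eliminate $Y_h$.
By~\eqref{e:cons2} and~\eqref{e:offdiag}, the resulting $p\times p$ Schur complement has the form
\[
(z_0-z)\Gamma+Q(z),\qquad Q\text{ holomorphic on }\Delta,\qquad |Q(z)|\le C\cE^2 .
\]
The zeros of its determinant are the discrete eigenvalues in $\Delta$, with the same multiplicities.
For $0\le t\le1$, the matrix $(z_0-z)\Gamma+tQ(z)$ is invertible when $|z-z_0|>C'\cE^2$.
By the argument principle, there are exactly $p$ zeros in $\Delta$, and they lie within $C'\cE^2$ of $z_0$.
If $w=\sum_ic_iv_i+y$ is a corresponding eigenfunction, then the inf-sup condition and~\eqref{e:offdiag} give $\tn y\le C\cE|c|\le C\cE\|w\|$.
Letting $\cE$ decrease to $\cE_h$ completes the proof.
\end{proof}

\begin{remark}
The value of $\theta$ need not be known, since the theorem remains true for any smaller value.
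Under the hypotheses of estimate~\eqref{e:rate}, the eigenvalues converge at the optimal rate $h^{2k}$.
For singular fields we obtain convergence at the rate of $\cE_h$, but on general meshes we do not claim the rate that edge elements attain on matching ones.
\end{remark}

\section{The upwind flux}\label{s:upwind}

The opposite end of the family of weights in~\cite{YWHLB16} is $\i\kappa/\zeta$, with a resistance $\zeta$ of order one.
In first-order form, this is the classical upwind method~\cite{HW02}, which we now analyze without modification.
Let $k\ge0$ and $\Pi=\Pi_k$.
In addition to Assumption~\ref{a:mesh}, we require the following.

\begin{assumption}\label{a:sub}
The mesh $\cT_h$ has a matching, uniformly shape-regular tetrahedral refinement whose elements have diameter at least $\varrho h$.
\end{assumption}

The refinement is used only in the analysis.
By the averaging operators of~\cite{HPSS05,EG17}, each $w\in\cP_k$ has an approximation $w_c\in X$, piecewise polynomial of bounded degree on the refinement, such that
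\begin{equation}\label{e:avg}
\|w-w_c\|^2\le Ch\langle\jump w,\jump{\bar w}\rangle .
\end{equation}
If only $w_c\in H(\curl)$ is required, the same bound holds with the interior faces alone.

In this section, the earlier symbols take their first-order meanings.
The unknown is $U=(E,H)$, where $\i H$ is the magnetic field, and $z$ is the frequency $\kappa$.
We set
\[
\mathcal DU=(\curl H,\curl E),\qquad M=\operatorname{diag}(\epsilon,\mu),\qquad m(U,W)=(MU,W),\qquad A=M^{-1}\mathcal D,
\]
with $D(A)=X\times H(\curl)$.
This operator is real and self-adjoint, and its nonzero eigenvalues are the square roots, of both signs, of the previous ones.
The source problem is $(\mathcal D-zM)U=f$.
On $V_h=\cP_k\times\cP_k$, with $W=(\phi,\psi)$, the upwind form is
\begin{align*}
b_h^z(U,W)&=c(E,\psi)+c(\phi,H)+\i s(U,W)-z\,m(U,W),\\
s(U,W)&=\langle\alpha\jump E,\jump\phi\rangle+\langle\beta\jump H,\jump\psi\rangle^\circ ,
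\end{align*}
where the face weights $\alpha$ and $\beta$ lie between fixed positive constants.
We put $|U|_h^2=s(U,\bar U)$ and $N(U)=\|MU\|_*+h\|U\|$, and we define $\tn\cdot$ and $\cR_z$ as before.
Finally,
\[
\cE_h(U)=\|(I-\Pi)MU\|+\inf_{\tilde U}\Bigl(\|U-\tilde U\|_{\curl}+\|\eta\|+\bigl(\textstyle\sum_K\|\eta\|_{\partial K}^2\bigr)^{1/2}\Bigr),\qquad \eta=\Pi\tilde U-\tilde U,
\]
where $\tilde U$ ranges over the elementwise $H^1$ fields in $D(A)$.
By density, $\cE_h(U)\to0$ for each $U\in D(A)$.
If $U$ and $MU$ are piecewise $H^{k+1}$ on a fixed partition that the meshes respect, then $\cE_h(U)=O(h^{k+1/2})$.

The jumps are now controlled too weakly to bound the curls.
The following estimate of div--curl type replaces inequality~\eqref{e:curlbound}.

\begin{lemma}\label{l:divcurl}
Let $U=(E,H)$ and $\Phi=(\Phi_1,\Phi_2)$ belong to $V_h$.
Assume that $|U|_h\le\delta$ and
\begin{equation}\label{e:hyp}
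|c(E,\psi)+c(\phi,H)-(\Phi,W)|\le\delta|W|_h\qquad\forall W=(\phi,\psi)\in V_h .
\end{equation}
Then $|c(E,\bar H)|\le C\bigl(\delta^2+h\|\Phi\|^2+\|\Phi\|\,\|\Phi\|_*\bigr)$.
\end{lemma}
\begin{proof}
Let $E_c\in X$ and $H_c\in H(\curl)$ be given by~\eqref{e:avg}, and let $e=E-E_c$ and $g=H-H_c$.
Then $\|e\|+\|g\|\le Ch^{1/2}\delta$.
Inverse inequalities on the refinement give $\|\curl_he\|\le Ch^{-1/2}\delta$ and $\sum_K\|e\|_{\partial K}^2\le C\delta^2$.

Test~\eqref{e:hyp} with $\phi=0$ and $\psi=\overline{\curl_hE-\Phi_2}$, and then with $\psi=0$ and $\phi=\overline{\curl_hH-\Phi_1}$.
By the two expressions in~\eqref{e:c} and the discrete trace inequality, each of these test functions has $L^2$ norm at most $Ch^{-1/2}\delta$.
Thus
\begin{equation}\label{e:Q}
\|\curl E_c\|+\|\curl_hH\|\le C\Lambda,\qquad \Lambda=\|\Phi\|+h^{-1/2}\delta .
\end{equation}

For $y\in H^1(\Omega)^3$, we have $(\curl E_c,y)=(E_c,\curl y)=c(E,y)-(e,\curl y)$.
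Therefore
\[
(\curl E_c-\Phi_2,y)=\bigl[c(E,\Pi y)-(\Phi_2,\Pi y)\bigr]-\langle\jump E,\{y-\Pi y\}\rangle-(e,\curl y).
\]
Since $\sum_K\|y-\Pi y\|_{\partial K}^2\le Ch\|\nabla y\|^2$, each of the three terms is at most $Ch^{1/2}\delta\|y\|_{H^1}$.
For $y\in H^1_0(\Omega)^3$, we similarly have
\[
(\curl H_c-\Phi_1,y)=\bigl[c(\Pi y,H)-(\Phi_1,\Pi y)\bigr]-\langle\{y-\Pi y\},\jump H\rangle^\circ-(g,\curl y),
\]
with the same bound.
Hence
\begin{equation}\label{e:neg}
\|\curl E_c-\Phi_2\|_*\le Ch^{1/2}\delta,\qquad |(\curl H_c-\Phi_1,y)|\le Ch^{1/2}\delta\|y\|_{H^1}\quad\forall y\in H_0^1(\Omega)^3 .
\end{equation}

Now split
\[
c(E,\bar H)=c(e,\bar H)+(\curl E_c,\bar g)+(\curl E_c,\bar H_c).
\]
By~\eqref{e:Q} and the second expression in~\eqref{e:c}, the first two terms are bounded by $Ch^{1/2}\delta\Lambda$.
For the third, let $y$ be the potential of $E_c$ from Lemma~\ref{l:potential}.
Inequalities~\eqref{e:Q} and~\eqref{e:neg} give $\|y\|_{H^1}\le C\Lambda$ and $\|y\|\le C(\|\Phi\|_*+h^{1/2}\delta)$.
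Consequently,
\[
|(\curl E_c,\bar H_c)|=|(y,\bar\Phi_1)+(y,\curl\bar H_c-\bar\Phi_1)|\le C(\|\Phi\|_*+h^{1/2}\delta)\|\Phi\|+Ch^{1/2}\delta\Lambda .
\]
The claim follows, since $h^{1/2}\delta\Lambda\le2\delta^2+h\|\Phi\|^2$.
\end{proof}

\begin{theorem}\label{t:upwind}
Under Assumptions~\ref{a:mesh} and~\ref{a:sub}, Theorem~\ref{t:garding} holds for the upwind method.
If $z\in\cS$ is not an eigenvalue of $A$ and $h$ is small enough, then the discrete source problem is uniquely solvable and
\[
\|U-U_h\|+|U_h|_h\le C\cE_h(U).
\]
Theorem~\ref{t:spectrum} also holds, with the eigenfunction error measured in $L^2$.
\end{theorem}
\begin{proof}
Let $U\in V_h$ and $\cR=\cR_z(U)$.
By the Riesz theorem, there is a $Z\in V_h$ with $\tn Z=\cR$ and $b_h^z(U,W)=(Z,W)+s(Z,W)$ for all $W\in V_h$.
Hypothesis~\eqref{e:hyp} then holds with $\Phi=Z+z\Pi MU$ and $\delta=|U|_h+\cR$.
Moreover,
\[
\|\Phi\|\le C(\cR+|z|\,\|U\|),\qquad h\|\Phi\|+\|\Phi\|_*\le C(\cR+|z|N(U)).
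\]
We have $b_h^z(U,\bar U)=2\Re c(E,\bar H)+\i|U|_h^2-z\,m(U,\bar U)$.
The imaginary part of this identity gives $|U|_h^2\le(\Im z)\,m(U,\bar U)+\cR\tn U$.
The same identity and Lemma~\ref{l:divcurl} give
\[
|z|\,m(U,\bar U)+|U|_h^2\le C_1\Bigl[|U|_h^2+\cR\tn U+\bigl(\cR+|z|\,\|U\|\bigr)\bigl(\cR+|z|N(U)\bigr)\Bigr].
\]
With $\theta=\min\{1/2,1/(2C_1)\}$, we obtain inequality~\eqref{e:garding} and its consequences as before.

We next prove the counterpart of Lemma~\ref{l:cons}.
Given $U\in D(A)$ and $\cE>\cE_h(U)$, choose $\tilde U$ accordingly and let $V=\Pi\tilde U=\tilde U+\eta$.
Then $\|U-V\|+|V|_h\le C\cE$.
Since $\eta$ is orthogonal to $V_h$, the two expressions in~\eqref{e:c} leave only face terms in $\eta$, and
\[
b_h^0(V,W)=(\mathcal D\tilde U,W)+O(\cE|W|_h)\qquad\forall W\in V_h .
\]
This proves inequality~\eqref{e:cons1}.
For eigenfunctions $U$ and $U'$ with eigenvalue $z_0$, it also gives
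\[
b_h^{z_0}(V,V')=\bigl((\mathcal D-z_0M)(\tilde U-U),V'\bigr)-z_0(\eta,MV')+O(\cE^2).
\]
By self-adjointness, we may replace $V'$ by $V'-U'$ in the first term, which is thus $O(\cE^2)$.
So is the second, because $(\eta,MV')=(\eta,(I-\Pi)MU')+(\eta,M(V'-U'))$.
This proves inequality~\eqref{e:cons2}.

The proofs of Lemma~\ref{l:compact}, of the first part of Theorem~\ref{t:source}, and of Theorem~\ref{t:spectrum} use only Theorem~\ref{t:garding}, these consistency estimates, and the symmetry of $b_h^z$.
They therefore apply unchanged.
\end{proof}

\section{Examples}

\subsection{Non-matching meshes and nodal elements}

Split $\Omega$ into polyhedral subdomains, and give each its own shape-regular, quasi-uniform tetrahedral mesh, with comparable mesh sizes.
Assumption~\ref{a:mesh} holds however the meshes meet, even when two element faces overlap in an arbitrarily thin strip.
Theorems~\ref{t:source} and~\ref{t:spectrum} thus apply with $V_h=\cP_k$, with constants that do not depend on the relative position of the meshes.

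For $k=1$, the orthogonality condition in Assumption~\ref{a:space} is void, and we may take $I_h$ to be the Scott--Zhang operator~\cite{SZ90} on each subdomain.
The theorems then also cover linear edge elements of the second kind in each subdomain, and even continuous linear nodal elements.
In particular, with a complex face penalty, nodal elements on an arbitrary Lipschitz polyhedron converge to the Maxwell solution without any control of the divergence.

\subsection{Spurious eigenvalues outside the sector}\label{s:cubes}

Let $\Omega=(0,1)^3$ and $\epsilon=\mu=1$, and apply the upwind method with $k=0$ on cubes of side $\ell=1/n$.
The standard weights are $\alpha=\beta=1/2$ on interior faces and $\alpha=1$ on the boundary.
For an integer $1\le q<n$, let $H=0$, and let $E$ take the values of
\[
\nabla\bigl(\sin(q\pi x_1)\sin(q\pi x_2)\sin(q\pi x_3)\bigr)
\]
at the cell centers.
The boundary terms of the method amount to odd reflection of the tangential components, which agrees with this field.
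The form $c(E,\cdot)$ is the central difference curl, and it vanishes.
The jump terms act on each component of $E$ as second differences in the two transverse directions, so
\[
s(U,W)=\frac4\ell\sin^2\Bigl(\frac{q\pi\ell}2\Bigr)\,m(U,W)\qquad\forall W\in V_h .
\]
Hence $4\i\ell^{-1}\sin^2(q\pi\ell/2)$ is a discrete eigenvalue, and every point of the positive imaginary axis is a limit of such eigenvalues as $\ell\to0$.
Spectral correctness in the whole complex plane, as proved for simplices in~\cite{EG23,EG25}, therefore fails on cubes, while Theorem~\ref{t:upwind} shows that it survives in the sector.
If the weight $\i$ in front of $s$ were replaced by $1$, the same modes would pollute the entire positive real axis.

\end{document}
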